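\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{property}{Property}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{terminology}{Terminology}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}
\title{Uniqueness of Equilibrium in Uncertain Price Competition with Heterogeneous Availability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study sellers who compete in price while each privately knows her own random stock. Lotfi and Sarkar obtained necessary conditions for a Nash equilibrium (NE) of the duopoly when the demand exceeds both maximum stocks. We determine the entire set of NE of the duopoly, for arbitrary asymmetric stock distributions, for every deterministic demand, and for every random demand with a monotone hazard rate. All NE yield the same profits and are described by a finite algorithm. In the range treated by Lotfi and Sarkar the NE is unique. We also prove that a symmetric market with $n$ sellers has exactly one NE, which we compute, if the demand is at least $n-1$ times the maximum stock. Finally, we show that uniqueness is false without restrictions. Two symmetric NE with different profits can coexist in a duopoly with random demand, and in a market with deterministic demand and any number $n\geq3$ of sellers.
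\end{abstract}

\section{Introduction}

\subsection*{The Research Challenges and Goals}
Consider sellers who each receive a random number of units of a commodity and must quote a unit price without seeing the stock of their rivals. Buyers purchase from the cheapest seller first. Lotfi and Sarkar \cite{LS} introduced this game as a model of secondary spectrum markets, microgrids and a non-neutral Internet. Their main theorem concerns two sellers with maximum stocks $m_1,m_2$ and a demand $d>\max\{m_1,m_2\}$. It states that, in any NE, small stocks are offered at the price cap, and larger stocks are offered at random prices drawn from consecutive intervals that move down as the stock grows.

That theorem describes the shape of an NE, but does not say which NE occurs. The algorithm of \cite{LS} must guess two thresholds and the way in which the intervals of the two sellers interleave, and \cite{LS} reports a market in which it finds two solutions with different profits. Three further questions remain: what the equilibria of an asymmetric market are when $d\leq\max\{m_1,m_2\}$, whether a symmetric market can have an asymmetric NE, and what happens with more than two sellers. Our goal is to find out when the model makes a unique prediction, and what that prediction is.

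\subsection*{Contributions}
After setting up the game (Section~\ref{sec:model}), we solve the duopoly (Section~\ref{sec:duopoly}). Theorem~\ref{thm:duopoly} describes all NE for a class of markets that includes every deterministic demand, as well as uniform, binomial and Poisson demands. One NE is computed in at most $m_1+m_2-1$ rounds, without guessing. All others are rearrangements of it and yield the same profits. When $d>\max\{m_1,m_2\}$ there are no others. We also show that the two profiles reported in \cite{LS} are not equilibria.

In Section~\ref{sec:symmetric} we consider $n$ identical sellers with maximum stock $m$. If the demand is at least $(n-1)m$, we prove that there is exactly one NE among all profiles, symmetric or not (Theorem~\ref{thm:symmetric}). This settles the question of \cite[Sec.~V]{LS} on asymmetric NE and, in this range, replaces the oligopoly heuristic of \cite[App.~E]{LS} by an exact solution. For $n\geq3$, the form of this solution can already fail at demand $(n-1)m-1$.

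In Section~\ref{sec:arbitrary} we identify exactly the demand distributions under which duopoly prices can always be taken to decrease with the stock. We then disprove the natural conjecture that equilibrium profits are unique in every market (Theorem~\ref{thm:multiple}). In particular, they are unique in all markets with $n$ sellers and deterministic demand if and only if $n=2$.

\subsection*{Related Literature}
When each seller has at most one unit, the game was studied by Janssen and Rasmusen \cite{JR} and by Kasbekar and Sarkar \cite{KS}, who prove uniqueness for asymmetric sellers. Fabra and Llobet \cite{FL} and Somogyi, Vergote and Virag \cite{SVV} study privately known capacities with continuous distributions and obtain prices that decrease with capacity; \cite{SVV} proves uniqueness under concavity conditions. Those results do not cover the discrete stocks considered here. The closest work is \cite{LS}. We take from it the comparison of profits per unit between two stock sizes (Lemma~\ref{lem:crossing}), and our arguments against atoms and gaps are the standard ones that it also uses.

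Another line of work concerns all-pay auctions. Our algorithm follows the idea of Amann and Leininger \cite{AL} and Siegel \cite{Siegel} of first matching the types of two players and only then recovering their bids. Siegel proves uniqueness for discrete types under a monotonicity condition, and Rentschler and Turocy \cite{RT} show how complicated equilibria become without it. Our payoffs are different, and our monotonicity is only weak, which is why a sorting argument is needed. For Bertrand networks, where sellers have no private information, Hajiaghayi and Shin \cite{HS} show that a weighted sum of the price distributions is determined by the equilibrium revenues. We prove a statement of a similar kind, together with uniqueness of the revenues themselves.

\section{Market Model and Problem Formulation}\label{sec:model}

\subsection{Market Model}
There are $n\geq2$ sellers. Seller $k$ has $K_k$ units and the total demand is $D$. These are independent nonnegative integer random variables with known distributions, and each $K_k$ is bounded and not identically zero. Seller $k$ observes only $K_k$ and quotes a unit price. We measure prices net of the common unit cost, so a price lies in $[0,v]$ and profit is price times sales. Buyers are served in increasing order of price. Sellers who tie divide the remaining demand by any fixed rule that sells as many units as possible.

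\begin{terminology}
Let $q_{ki}=\Prob(K_k=i)$. A \emph{level} of seller $k$ is an integer $i\geq1$ with $q_{ki}>0$. Her set of levels is $I_k$, and $m_k=\max I_k$. At level $i$ she draws her price from the distribution function $\Phi_{ki}$. In a duopoly, $\bar k$ is her rival.
\end{terminology}

We assume that $\Prob(D>\sum_{l\neq k}K_l)>0$ for every $k$; if $n=2$, we need this for only one $k$. This is weaker than the assumption $q_{k0}>0$ of \cite{LS}. For $n=2$ it excludes only the Bertrand case, in which either seller can always serve the whole market.

\begin{terminology}
Let $f(z)=\E\min\{z,D\}$, and put
\[
h_{ki}=f(i)q_{ki},\qquad g_{ki}(x)=h_{ki}\Phi_{ki}(x),\qquad \sigma_k(x)=\sum_{i\in I_k}g_{ki}(x).
\]
We identify the strategy of seller $k$ with $g_k=(g_{ki})_{i\in I_k}$, and call $\sigma_k$ her \emph{supply curve}.
\end{terminology}

\subsection{Problem Formulation}
A profile is an NE if no seller can raise her expected profit by deviating alone. We first remove the dependence on the tie-breaking rule.

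\begin{terminology}
Let $S_k(x)$ be the total stock of the rivals of $k$ who quote at most $x$. Put
\[
B_{ki}(x)=\E\big[f(S_k(x)+i)-f(S_k(x))\big],\quad \beta_{ki}=\frac{B_{ki}}{f(i)},\quad U_{ki}=\sup_{x}x\beta_{ki}(x).
\]
A price $x$ is \emph{optimal} for level $i$ if $x\beta_{ki}(x)=U_{ki}$. The strategy $g_k$ is \emph{optimal} against the others if each of its levels quotes an optimal price with probability one.
\end{terminology}

Thus $B_{ki}(x)$ is the expected number of units sold at price $x$ by a seller who loses all ties. The function $\beta_{ki}\leq1$ is nonincreasing and right-continuous. We will often use two consequences: $x\beta_{ki}(x^-)\leq U_{ki}$ for all $x$, and a decreasing limit of optimal prices is optimal.

\begin{lemma}\label{lem:ties}
A profile is an NE if and only if each strategy is optimal against the others. In an NE, level $i$ of seller $k$ earns $f(i)U_{ki}>0$.
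\end{lemma}

\begin{proof}
Let $f(i)\hat\beta_{ki}(x)$ be the true expected sales. Since $\beta_{ki}(x)\leq\hat\beta_{ki}(x)\leq\beta_{ki}(x^-)$, we have $\sup_x x\hat\beta_{ki}(x)=U_{ki}$. Hence optimal strategies form an NE.

Conversely, consider an NE. If $\Prob(D>\sum_{l\neq k}K_l)>0$, then $U_{ki}\geq v\beta_{ki}(v)>0$. If this holds for only one duopolist, her prices are bounded away from zero, and her rival earns a positive profit by undercutting. At almost every quoted price, $x\hat\beta_{ki}(x)=U_{ki}\geq x\beta_{ki}(x^-)$. So almost surely each seller sells as much as if she won all ties. Suppose that a set $\mathcal T$ of at least two sellers with positive stocks tie when $R$ units of demand remain. Then $\sum_{k\in\mathcal T}\min\{K_k,R\}\leq R$, which forces $R=0$ or $\sum_{k\in\mathcal T}K_k\leq R$. In both cases each would sell the same amount if she lost the tie. Thus $\hat\beta_{ki}=\beta_{ki}$ at almost every quoted price.
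\end{proof}

In two kinds of market there is a symmetric function $\kappa\geq0$ such that
\begin{equation}\label{eq:kernel}
\beta_{ki}(x)=1-\sum_{\mathbf j}\kappa(i,\mathbf j)\prod_{l\neq k}g_{lj_l}(x),
\end{equation}
where $\mathbf j=(j_l)_{l\neq k}$ ranges over the levels of the rivals. The first is any duopoly, with
\begin{equation}\label{eq:duo}
\kappa(i,j)=\frac{f(i)+f(j)-f(i+j)}{f(i)f(j)}.
\end{equation}
The second is a market with \emph{high demand}, meaning that $D\geq\sum_{l\neq k}m_l$ almost surely for every $k$. There $f(i)=i$ at all levels, and a seller is rationed only if every rival has stock and is served before her. Therefore
\begin{equation}\label{eq:high}
\kappa(i,\mathbf j)=\frac{\E(1-R/i)^+}{\prod_l j_l},\qquad R=D-\sum_{l}j_l\geq0 .
\end{equation}

\begin{definition}
A market of one of these two kinds is \emph{ordered} if each $I_k$ has a ranking $\succ$ under which $\kappa$ is nondecreasing in each argument. We fix such rankings. A strategy is \emph{sorted} if $g_{ki}(x)>0$ implies $g_{ki'}(x)=h_{ki'}$ for all $i'\succ i$.
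\end{definition}

In a sorted strategy, higher-ranked levels quote lower prices.

\begin{lemma}\label{lem:ordered}
A market with high demand is ordered, with larger levels ranked higher. So is a duopoly in which the hazard rate $\Prob(D=r\mid D\geq r)$ is nondecreasing for $r\geq1$ wherever it is defined; this includes every deterministic demand. If the hazard rate is nonincreasing, the duopoly is ordered by the reverse ranking.
\end{lemma}

\begin{proof}
The first claim is clear from \eqref{eq:high}. Let $F(r)=\Prob(D\geq r)$. By \eqref{eq:duo},
\[
f(j)\kappa(i,j)=\frac{\sum_{r=1}^i\big(F(r)-F(r+j)\big)}{\sum_{r=1}^iF(r)} .
\]
This is a weighted average over $r\leq i$ of $1-F(r+j)/F(r)$, which is monotone in $r$ in the same direction as the hazard rate.
\end{proof}

We also note from \eqref{eq:high} that, under high demand,
\begin{equation}\label{eq:strict}
\kappa(i',\mathbf j)>\kappa(i,\mathbf j)\quad\text{if } i'>i,\ \ \kappa(i',\mathbf j)>0,\ \text{ and } R>0\text{ almost surely.}
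\end{equation}

\section{The Nash Equilibria of an Ordered Duopoly}\label{sec:duopoly}

Multiplying all prices by a constant preserves the indifference conditions. We can therefore decide which levels compete with each other before we know at what prices they do so.

\medskip\noindent\textbf{Algorithm.} Start with $a_{ki}=0$ for all $k,i$. The \emph{head} of seller $k$ is her highest-ranked level with $a_{ki}<h_{ki}$. Stop if a seller has no head, or if the heads $i$ of seller 1 and $j$ of seller 2 satisfy $\kappa(i,j)=0$. Otherwise compute
\[
b_1=1-\sum_{j'}\kappa(i,j')a_{2j'},\qquad b_2=1-\sum_{i'}\kappa(i',j)a_{1i'},
\]
\[
\theta=\kappa(i,j)\min\Big\{\frac{h_{2j}-a_{2j}}{b_1},\ \frac{h_{1i}-a_{1i}}{b_2}\Big\}.
\]
Add $\theta b_2/\kappa(i,j)$ to $a_{1i}$, add $\theta b_1/\kappa(i,j)$ to $a_{2j}$, and repeat.

Each round exhausts a head, so the number $\tau$ of rounds is less than $|I_1|+|I_2|$. Let $\theta_s$ be the value of $\theta$ in round $s$, and set
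\[
x_\tau=v,\qquad x_{s-1}=(1-\theta_s)x_s .
\]
The profile $g^*$ quotes no price below $x_0$. On $[x_{s-1},x_s)$ only the heads of round $s$ quote, according to
\begin{equation}\label{eq:round}
g^*_{1i}(x)=a_{1i}+\frac{b_2}{\kappa(i,j)}\Big(1-\frac{x_{s-1}}x\Big),\qquad
g^*_{2j}(x)=a_{2j}+\frac{b_1}{\kappa(i,j)}\Big(1-\frac{x_{s-1}}x\Big),
\end{equation}
where $a$ and $b$ have their values at the start of that round. All remaining mass is placed at $v$.

\begin{terminology}
Let $\mathcal E_k$ be the set of strategies of seller $k$ that have the same supply curve as $g_k^*$ and are optimal against $g^*_{\bar k}$.
\end{terminology}

\begin{theorem}\label{thm:duopoly}
Every ordered duopoly, and in particular every duopoly with deterministic demand, has the following properties.
\begin{enumerate}
\item The profile $g^*$ is well defined, is an NE, and is the only sorted NE.
\item The set of all NE is $\mathcal E_1\times\mathcal E_2$. All NE have the same supply curves and give the same expected profit to each level of each seller.
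\item Suppose that, for each $k$, the nonzero numbers among $\kappa(i,j)$, $i\in I_k$, are distinct, where $j$ is the highest-ranked level of $\bar k$. Then $g^*$ is the only NE. This holds whenever $D>\max\{m_1,m_2\}$ almost surely.
\end{enumerate}
\end{theorem}

The freedom left by part 2 can occur. Let $d=m_1=m_2=2$, $q_{11}>0$ and $2q_{22}\geq q_{11}+2q_{12}$. Then level 2 is the head of seller 2 throughout, and both levels of seller 1 are indifferent on $[x_0,v)$. Every division of her supply curve between them gives an NE. So the ordering asserted in \cite[Thm.~1]{LS} is no longer necessary at $d=\max\{m_1,m_2\}$.

As an example, take the market of \cite[App.~C-C]{LS}, with $d=3$, price cap $10$, cost $1$, and stock distributions $(0.05,0.1,0.4,0.45)$ and $(0.2,0.2,0.4,0.2)$. The rounds have heads $(3,3)$, $(3,2)$, $(2,2)$ and $\theta=\frac15,\frac5{16},\frac1{49}$. Hence every NE has lowest gross price $1+9\cdot\frac{132}{245}\approx5.849$. The two profiles reported there have lowest prices $5.95$ and $5.8$. In each of them, two levels whose stocks sum to $4$ both have an atom at the cap, so undercutting is profitable. The sufficiency theorem \cite[Thm.~2]{LS} needs the additional condition that there be no such pair of atoms.

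We prove Theorem~\ref{thm:duopoly} in three steps. We compare the incentives of different levels (Section~\ref{sec:tools}), show that every NE can be sorted without changing profits (Section~\ref{sec:sort}), and show that a sorted NE must follow the algorithm (Section~\ref{sec:one}). The first two steps hold in ordered markets with any number of sellers.

\subsection{Results used throughout}\label{sec:tools}
\begin{terminology}
For a fixed seller $k$ with levels $i_1\succ\dots\succ i_t$, let
\[
H_r=\sum_{s\leq r}h_{ki_s},\qquad T_r=\sum_{s\leq r}g_{ki_s},\qquad \Delta_r=\beta_{k,i_{r+1}}-\beta_{k,i_r}.
\]
\end{terminology}
By \eqref{eq:kernel}, each $\Delta_r$ is nonnegative and nondecreasing. Two levels can therefore quote prices in the wrong order only if the rivals have so far affected them identically.

\begin{lemma}\label{lem:crossing}
If $y$ is optimal for a level $i\prec i_r$ and $x>y$ is optimal for a level $i'\succeq i_r$, then $\Delta_r(x)=0$.
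\end{lemma}
\begin{proof}
Let $\Delta=\beta_{ki}-\beta_{ki'}\geq\Delta_r$. Adding the two optimality inequalities gives $x\Delta(x)\leq y\Delta(y)\leq y\Delta(x)$. Hence $\Delta(x)=0$.
\end{proof}

The same monotonicity turns local indifference into optimality.

\begin{lemma}\label{lem:verify}
Let $g_k$ be sorted, and let the supports $J_i$ of its levels be intervals (possibly $\{v\}$) with union $[p,v]$. Suppose that the rivals quote no price below $p$ and have no atom below $v$. Suppose also that $x\beta_{ki}(x^-)$ is constant on $J_i$ for each $i$, and that $\beta_{ki}(v)=\beta_{ki}(v^-)$ whenever $g_{ki}$ has an atom at $v$. Then $g_k$ is optimal.
\end{lemma}
\begin{proof}
The function $x\beta_{ki}(x^-)$ is continuous and equals $x$ on $[0,p]$. On $J_{i'}$ it equals a constant plus $x(\beta_{ki}-\beta_{ki'})(x^-)$. It is thus nondecreasing there if $i'\succ i$, and nonincreasing if $i'\prec i$. So it is maximal on $J_i$. Finally, $\beta_{ki}(x)=\beta_{ki}(x^-)$ at almost every price quoted by level $i$.
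\end{proof}

\subsection{Every NE Can Be Sorted}\label{sec:sort}
There is exactly one sorted strategy $g_k^\circ$ with a given supply curve $\sigma_k$. It is defined by $T_r^\circ=\min\{\sigma_k,H_r\}$, so that $T_r^\circ\geq T_r$. Sorting moves the more harmful levels to lower prices. We show that a rival notices this only at prices that she does not use.

\begin{property}\label{prop:sort}
In an ordered market, let $g_k$ be optimal against the other strategies. Then:
\begin{enumerate}
\item $g_k^\circ$ is also optimal against them.
\item For $l\neq k$, replacing $g_k$ by $g_k^\circ$ does not increase $\beta_{lj}(x)$, and leaves it unchanged if $g_{lj}(x)>0$.
\end{enumerate}
Consequently, sorting any of the strategies in an NE gives an NE with the same profits.
\end{property}

\begin{proof}
Summation by parts gives
\[
\sum_i\int x\beta_{ki}\,dg_{ki}=\int x\beta_{k,i_t}\,d\sigma_k-\sum_{r<t}\int x\Delta_r\,dT_r .
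\]
The function $x\Delta_r(x)$ is nondecreasing, and $T_r^\circ\geq T_r$ have the same total mass. So sorting does not decrease the left side, which already has its largest possible value $\sum_ih_{ki}U_{ki}$. This proves part 1.

By \eqref{eq:kernel} and summation by parts, sorting lowers $\beta_{lj}(x)$ by $\sum_{r<t}(T_r^\circ(x)-T_r(x))\delta_{rj}(x)$, where
\[
\delta_{rj}(x)=\sum_{\mathbf j'}\big[\kappa(i_r,j,\mathbf j')-\kappa(i_{r+1},j,\mathbf j')\big]\prod_{l'\neq k,l}g_{l'j'_{l'}}(x)\geq0 .
\]
Suppose that $T_r(x)<T_r^\circ(x)$. Then a level ranked below $i_r$ has mass in $[0,x]$, and a level ranked at or above $i_r$ has mass in $(x,v]$. By Lemma~\ref{lem:crossing}, $\Delta_r$ vanishes at some price above $x$, and hence at $x$. Since $\Delta_r(x)=\sum_jg_{lj}(x)\delta_{rj}(x)$, we get $\delta_{rj}(x)=0$ whenever $g_{lj}(x)>0$. This proves part 2.

Almost every price $x$ quoted by level $j$ of seller $l$ has $g_{lj}(x)>0$. These prices keep their payoff, and no other price gains. So sorting one strategy preserves the NE and its profits, and we can repeat this for other sellers.
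\end{proof}

\subsection{A Sorted NE Follows the Algorithm}\label{sec:one}
\begin{property}\label{prop:support}
In an NE of a duopoly there is $\tilde p>0$ such that both supply curves vanish below $\tilde p$, are continuous on $[0,v)$, and are strictly increasing on $[\tilde p,v)$.
\end{property}

\begin{proof}
Suppose that $g_{ki}$ has an atom at $x<v$. Since $x$ is optimal, $\beta_{ki}(y)<\beta_{ki}(x)$ for all $y>x$. So some level $j$ of the rival with $\kappa(i,j)>0$ has optimal prices decreasing to $x$, and $x$ is optimal for it. But the atom gives $\beta_{\bar kj}(x^-)>\beta_{\bar kj}(x)$, a contradiction.

Let $\tilde p$ be the lowest point of the two supports. It is positive by Lemma~\ref{lem:ties}. If $\sigma_k$ is constant on $(x,y)\subset(\tilde p,v)$, then every $\beta_{\bar kj}$ is constant there. No price in $(x,y)$ is then optimal for $\bar k$, so $\sigma_{\bar k}$ is constant there too. Let $x'$ be the largest point of the two supports with $x'\leq x$. By continuity it is optimal for some level. The sales of that level are constant on $[x',y)$, so a higher price is better, a contradiction.
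\end{proof}

\begin{property}\label{prop:unique}
The algorithm is well defined, and any sorted NE of an ordered duopoly equals $g^*$.
\end{property}

\begin{proof}
We show by induction that $b_1,b_2>0$ and $0<\theta<1$. Initially $b_1=b_2=1$. Say $\Prob(D>K_2)>0$. Then
\[
b_1-\kappa(i,j)(h_{2j}-a_{2j})\geq1-\sum_{j'}\kappa(i,j')h_{2j'}=\frac{\E\min\{i,(D-K_2)^+\}}{f(i)}>0,
\]
so $\theta<1$. The round multiplies $b_1$ and $b_2$ by $1-\theta$, and passing to a lower-ranked head cannot decrease them.

Now let $g$ be a sorted NE and let $x\in[\tilde p,v)$. By Property~\ref{prop:support}, each seller has a highest-ranked level that is not exhausted at $x$; call these $i$ and $j$. Until one of them is exhausted or $v$ is reached, only these two levels quote, and every price is optimal for both. So $y\beta_{1i}(y)$ and $y\beta_{2j}(y)$ are constant in $y$. This forces $\kappa(i,j)>0$, and solving for $g_{2j}$ and $g_{1i}$ gives \eqref{eq:round} with $x$ in place of $x_{s-1}$.

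Starting from $\tilde p$, the profile therefore goes through the rounds of the algorithm. By the previous paragraph it cannot reach the stopping state below $v$. Nor can it reach $v$ before the stopping state: two heads with $\kappa(i,j)>0$ would then have atoms at $v$, and $v$ would not be optimal for them. So the last round ends exactly at $v$, and $g=g^*$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:duopoly}}
\begin{proof}
By \eqref{eq:round}, in each round the head of seller $k$ has $x\beta(x)=b_kx_{s-1}$, a constant. By the stopping rule and the monotonicity of $\kappa$, any two opposing levels with atoms at $v$ have $\kappa=0$. Lemma~\ref{lem:verify} shows that $g^*$ is an NE. With Property~\ref{prop:unique}, this proves part 1.

Let $g$ be any NE. Sorting both strategies gives $g^*$, by Properties~\ref{prop:sort} and~\ref{prop:unique}. So $g$ has the supply curves and profits of $g^*$. Sorting only $g_{\bar k}$ shows that $g_k$ is optimal against $g_{\bar k}^*$. Thus $g\in\mathcal E_1\times\mathcal E_2$.

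Conversely, let $g_1\in\mathcal E_1$, so that $g_1^\circ=g_1^*$. By Property~\ref{prop:sort}, the function $\beta_{2j}$ against $g_1$ is at least its value against $g_1^*$, with equality wherever $g^*_{2j}(x)>0$. If a level $i$ has an atom at $v$ in $g_1$, then $v$ is optimal for it, so $\kappa(i,j)=0$ for every $j$ with an atom at $v$ in $g_2^*$. Hence Lemma~\ref{lem:verify} shows that $g_2^*$ is optimal against $g_1$, with the same values $U_{2j}$ as against $g_1^*$. It follows that every price that is optimal against $g_1^*$ is optimal against $g_1$. So every $g_2\in\mathcal E_2$ is optimal against $g_1$. Exchanging the sellers proves part 2.

For part 3, suppose that $g_k\in\mathcal E_k$ is not sorted, so that $T_r(x)<T_r^\circ(x)$ for some $r$ and some $x\in[x_0,v)$. Then a level $i\prec i_r$ has an optimal price below $v$, and Lemma~\ref{lem:crossing} gives $\Delta_r(x')=0$ for some $x'>x$. The highest-ranked level $j$ of the rival has $g^*_{\bar kj}(x')>0$. Hence $\kappa(i_r,j)=\kappa(i_{r+1},j)$, and by hypothesis both are zero. Then $\beta_{ki}\equiv1$ and only $v$ is optimal for $i$, a contradiction. If $D>\max\{m_1,m_2\}$, the hypothesis holds by \eqref{eq:strict}.
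\end{proof}

\section{The Symmetric Setting}\label{sec:symmetric}

Let all $n$ sellers have the same stock distribution $(q_i)$, with largest level $m$, and let $\underline d$ be the smallest possible demand. Assume that $\underline d\geq(n-1)m$. Call a level $i$ \emph{active} if
\[
i>l^*=\Big\lfloor\frac{\underline d-(n-2)m}2\Big\rfloor .
\]
With $\bar\kappa(i,j)=\kappa(i,j,m,\dots,m)$, this says that $\bar\kappa(i,i)>0$.

For an active $i$ and $\phi\in[0,1]$, let $Y_1,\dots,Y_{n-1}$ be independent. Each equals $j$ with probability $q_j$ for $j>i$, equals $i$ with probability $q_i\phi$, and equals $0$ otherwise. Put
\[
Z_i(\phi)=\E\min\Big\{i,\ D-\sum_lY_l\Big\}.
\]
By \eqref{eq:kernel} and $\bar\kappa(i,i)>0$, this positive polynomial is strictly decreasing on $[0,1]$.

\begin{theorem}\label{thm:symmetric}
A symmetric market with $\underline d\geq(n-1)m$ has exactly one NE, and it is symmetric. Inactive levels quote $v$. An active level $i$ randomizes on $[\tilde p_i,\tilde v_i]$ according to
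\begin{equation}\label{eq:sym}
x\,Z_i(\Phi_i(x))=\tilde v_i\,Z_i(1),\qquad \tilde p_i=\tilde v_i\,Z_i(1)/Z_i(0).
\end{equation}
Here $\tilde v_i=v$ for the smallest active level, and otherwise $\tilde v_i=\tilde p_{i^-}$, where $i^-$ is the next smaller level.
\end{theorem}

The threshold $l^*$ generally differs from the value $\lfloor d/n\rfloor$ used in the heuristic of \cite{LS}. For $n=2$ and a deterministic demand $d<m$, we may replace each stock by its minimum with $d$, since this changes no function $\beta_{ki}$. So for every $d$ the symmetric duopoly has a unique NE, apart from how the interchangeable levels $i\geq d$ share their common interval.

\subsection{A Sorted NE Is Symmetric}
If one seller lags behind another in placing a level, she faces more competition than the other does. She should then earn less, although she could imitate the other at the start.

\begin{property}\label{prop:same}
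In a sorted NE, $g_{ki}$ does not depend on $k$ if $i$ is active.
\end{property}

\begin{proof}
Let $i$ be active, and suppose that the claim holds for all larger levels. Let $\alpha$ be the lowest point in the supports of the $g_{ki}$, and say that it belongs to seller 1. Only larger levels quote below $\alpha$, so $\beta_{ki}(\alpha^-)$ is the same for all $k$. Since $\alpha$ is optimal for seller 1,
\begin{equation}\label{eq:start}
U_{1i}\leq\alpha\beta_{ki}(\alpha^-)\leq\min\{\alpha,U_{ki}\}\qquad\text{for all }k.
\end{equation}

Suppose that $g_{ki}(x)<g_{1i}(x)$ for some $k$ and $x$. By right-continuity we may take $x\in(\alpha,v)$ to be a continuity point of $g_{1i}$. The price $x'=\inf\{y:g_{ki}(y)>g_{ki}(x)\}\geq x$ is optimal for level $i$ of seller $k$. We have $g_{ki}(x'^-)<g_{1i}(x'^-)$, and the smaller levels of $k$ do not quote below $x'$. Therefore \eqref{eq:kernel} gives
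\[
\beta_{1i}(x'^-)-\beta_{ki}(x'^-)\geq\bar\kappa(i,i)\,\big(g_{1i}-g_{ki}\big)(x'^-)\prod_{l\neq1,k}g_{lm}(x'^-).
\]
The product is positive. If $i<m$, this is because level $m$ is exhausted by price $\alpha$. If $i=m$, a zero factor would mean that some rival quotes nothing below $x'$, and then $U_{1m}\geq x'>\alpha$, contrary to \eqref{eq:start}. Hence
\[
U_{1i}\geq x'\beta_{1i}(x'^-)>x'\beta_{ki}(x'^-)\geq U_{ki},
\]
which contradicts \eqref{eq:start}.

Thus $g_{ki}\geq g_{1i}$ for all $k$. In particular every support starts at $\alpha$, so every seller can take the role of seller 1. All the $g_{ki}$ are therefore equal.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:symmetric}}
\begin{proof}
Let $g^*$ now denote the profile in the statement. An inactive level is never rationed when some rival is also inactive, because $2l^*+(n-2)m\leq\underline d$. So ties at $v$ are harmless, and $g^*$ is an NE by \eqref{eq:sym} and Lemma~\ref{lem:verify}.

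Consider a sorted NE. By Property~\ref{prop:same} the sellers agree on the active levels. Let $\bar x$ be the top of their supports, or $0$ if no level is active. An inactive level quotes only in $[\bar x,v]$, where its sales are constant, so it quotes $v$. An active level $i$ has no atom, since $\bar\kappa(i,i)>0$ would give $\beta_i(x^-)>\beta_i(x)$ at the atom. There is no gap below $v$, because the last support point before a gap would be beaten by a higher price. So the active levels have consecutive intervals as supports, ending at $v$, and indifference gives \eqref{eq:sym}. Thus $g^*$ is the only sorted NE.

Now let $g$ be any NE. By Property~\ref{prop:sort}, each $g_k$ has the supply curve of $g^*$ and is optimal against $g^*$. Let $i=i_r$ be an active level other than the smallest level, and let $i^-=i_{r+1}$. Put $W=\{x:g^*_{i^-}(x)>0\}$. This set is $(\tilde v_i,v]$ or $\{v\}$, and the supply curve gives mass exactly $H_r$ to its complement.

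Suppose that in $g_k$ the levels at least $i$ put mass on $W$. Then smaller levels put mass below $W$, and Lemma~\ref{lem:crossing} gives $\Delta_r(x)=0$ for some $x\in W$. The rivals' levels $m$, $i$ and $i^-$ all have mass in $[0,x]$. Hence
\[
0<\bar\kappa(i,i)=\bar\kappa(i^-,i)=\bar\kappa(i,i^-)=\bar\kappa(i^-,i^-).
\]
The last equality contradicts \eqref{eq:strict}, because $D-i^--(n-2)m\geq m-i^->0$. So for each such $i$, the levels at least $i$ occupy exactly the complement of $W$. It follows that $g_k=g_k^*$.
\end{proof}

\subsection{The Bound on the Demand Cannot Be Lowered}
\begin{property}
Let $n\geq3$, $m\geq2$ and $D=(n-1)m-1$. Let the stock take the values $0$, $m-1$ and $m$, each with positive probability. Then in no symmetric NE do prices decrease with the stock.
\end{property}
\begin{proof}
Suppose that they do. After $n-2$ rivals of level $m$ are served, $m-1$ units of demand remain, and one more rival of either level takes them all. So there are no atoms, by Lemma~\ref{lem:ties}, and as before there are no gaps. The lowest price $y$ of level $m-1$ is then less than $v$ and optimal for both levels.

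For $x>y$ let $\delta=q_{m-1}\Phi_{m-1}(x)$. The sales $B_{m-1}$ are a polynomial in $\delta$ with negative derivative at $0$, and $xB_{m-1}(x)$ is constant. So $x-y$ is at least a positive multiple of $\delta$ for small $\delta$. On the other hand,
\[
B_m(x)-B_{m-1}(x)=\Prob\big(S_k(x)\leq(n-2)m-1\big).
\]
This is positive at $y$ and falls by only $O(\delta^2)$, since adding $m-1$ to a multiple of $m$ does not affect the inequality. Hence $xB_m(x)>yB_m(y)$ for $x$ slightly above $y$, a contradiction.
\end{proof}

\section{Arbitrary Demand}\label{sec:arbitrary}

\subsection{When Prices Decrease with Availability}
\begin{corollary}
Fix the distribution of $D$. The duopoly has, for all stock distributions, an NE in which prices decrease with the stock if and only if the function \eqref{eq:duo} is nondecreasing in each argument on the positive integers.
\end{corollary}
\begin{proof}
Sufficiency is part 1 of Theorem~\ref{thm:duopoly}. Suppose that $i<i'$ and $\kappa(i,j)>\kappa(i',j)$. Take $I_1=\{i,i'\}$, $I_2=\{j\}$ and $q_{10},q_{20}>0$. This market is ordered with $i\succ i'$. By part 3 its only NE is $g^*$, in which level $i$ quotes lower prices than level $i'$.
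\end{proof}

For example, if $D$ is equally likely to be $1$ or $3$, then $\kappa(1,1)=\frac12>\frac13=\kappa(2,1)$. So the extension to random demand in \cite[Sec.~VI]{LS} requires a hypothesis on $D$.

\subsection{Multiple Nash Equilibria}
\begin{theorem}\label{thm:multiple}
There is a symmetric market with $q_0>0$ that has two symmetric NE with different expected profits, in each of the following classes:
\begin{enumerate}
\item two sellers and a bounded random demand;
\item any given number $n\geq3$ of sellers and a deterministic demand.
\end{enumerate}
\end{theorem}

Both constructions describe a symmetric profile by a path. Let $B_i(G)$ be the expected sales of level $i$ when each rival is, independently, a cheaper seller of level $j$ with probability $G_j$. Let $G(t)$ be a continuous nondecreasing path from $0$ to $(q_j)_{j\geq1}$, and let $x(t)$ be a continuous, strictly increasing price that ends at $v$. Then $q_j\Phi_j(x(t))=G_j(t)$ defines an atomless profile. It is an NE with profits $u_i$ provided that
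\begin{equation}\label{eq:path}
x(t)B_i(G(t))\leq u_i\ \text{ for all } i,t,\quad\text{with equality while $G_i$ increases.}
\end{equation}

Under a geometric demand all levels have proportional payoffs. We perturb such a demand so that two different paths satisfy \eqref{eq:path}. Part 2 embeds this duopoly in a larger market and is proved in the Appendix.

\begin{proof}[Proof of part 1]
The levels are $1,3,7,12$. These four numbers and their ten pairwise sums (repetition allowed) are all distinct. Indexing by the levels in this order, let
\[
M=\begin{pmatrix}60&50&-70&-30\\50&31&26&26\\-70&26&22&12\\-30&26&12&0\end{pmatrix},\qquad
\omega=\begin{pmatrix}80\\0\\350\\500\end{pmatrix},\qquad
\bar y=\begin{pmatrix}1\\70\\15\\4\end{pmatrix}.
\]
Let $\varphi(r)=1-100^{-r}$ and $\epsilon>0$. For levels $i,j$ define
\[
L_{ij}=\varphi(i)\varphi(j)(1+\epsilon M_{ij}),\quad f(i)=\varphi(i)\Big(1-\frac{\epsilon\omega_i}{91}\Big),\quad f(i+j)=f(i)+f(j)-L_{ij}.
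\]
Put $f=\varphi$ at the other integers of $[0,24]$. At $\epsilon=0$ we have $f=\varphi$ everywhere. So for small $\epsilon$ the increments of $f$ lie in $(0,1)$ and strictly decrease. Thus $\Prob(D\geq r)=f(r)-f(r-1)$ for $1\leq r\leq24$ defines a demand $D\leq24$ that takes each of the values $1,\dots,24$ with positive probability. Let $q_i=\bar y_i/(91\varphi(i))$. These sum to at most $90/90.09<1$, and $q_0$ is the remainder.

Write $G_i=y_i/(91\varphi(i))$ and $z=91-\sum_iy_i$. Then
\[
B_i=f(i)-\sum_jL_{ij}G_j=\frac{\varphi(i)}{91}\Big[z-\epsilon\big(\omega_i+(My)_i\big)\Big].
\]
For small $\epsilon$ this is positive and strictly decreasing in each $y_j$. Take $u_i$ proportional to $\varphi(i)(1+\epsilon\gamma_i)$ and $x=\min_iu_i/B_i$, scaled so that the final price is $v$. The ratio $B_i/u_i$ is proportional to $z-\epsilon\psi_i$, where
\[
\psi_i=\frac{\omega_i+(My)_i+\gamma_iz}{1+\epsilon\gamma_i}.
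\]
So \eqref{eq:path} holds if each $y_i$ increases only while $\psi_i$ is minimal. Since $\psi_i$ is affine in $y$, it is enough to check this at the vertices of a polygonal path. The tables list two such paths from $0$ to $\bar y$, with the minima in bold.

\begin{center}\small
\begin{tabular}{c|rrrr}
\multicolumn{5}{c}{Path A: $\gamma=0$, any $\epsilon$}\\
$y$&$\psi_1$&$\psi_3$&$\psi_7$&$\psi_{12}$\\\hline
$(0,0,0,0)$&80&\textbf{0}&350&500\\
$(0,70,0,0)$&3580&\textbf{2170}&\textbf{2170}&2320\\
$(0,70,15,0)$&2530&2560&\textbf{2500}&\textbf{2500}\\
$(0,70,15,1)$&\textbf{2500}&2586&2512&\textbf{2500}\\
$(1,70,15,4)$&\textbf{2470}&2714&2478&\textbf{2470}
\end{tabular}\qquad
\begin{tabular}{c|rrrr}
\multicolumn{5}{c}{Path B: $\gamma=(0,1,7,-1)$, $\epsilon=0$}\\
$y$&$\psi_1$&$\psi_3$&$\psi_7$&$\psi_{12}$\\\hline
$(0,0,0,0)$&\textbf{80}&91&987&409\\
$(1,0,0,0)$&\textbf{140}&\textbf{140}&910&380\\
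$(1,70,0,0)$&3640&\textbf{2240}&\textbf{2240}&2270\\
$(1,70,15,0)$&2590&2615&\textbf{2465}&\textbf{2465}\\
$(1,70,15,4)$&2470&2715&2485&\textbf{2469}
\end{tabular}
\end{center}

Path A therefore gives an NE. For path B and small $\epsilon>0$, keep $\gamma_1=0$ and choose $\gamma_3,\gamma_7,\gamma_{12}$ in turn to preserve the three ties. Each choice solves a linear equation whose leading coefficient tends to $z>0$, so $\gamma\to(0,1,7,-1)$ as $\epsilon\to0$. The other comparisons with the minimum are strict and persist. So path B also gives an NE.

Level 12 is optimal at $v$ on both paths, and hence earns the same in both. The profit of any other level $i$ is larger on path B by the factor $(1+\epsilon\gamma_i)/(1+\epsilon\gamma_{12})>1$.
\end{proof}

\section{Conclusion}
We determined all NE of the duopoly under any deterministic demand, and under any random demand with a monotone hazard rate, and showed that they yield the same profits. We also found the unique NE of a symmetric oligopoly with high demand. Theorem~\ref{thm:multiple} shows that neither result extends to all markets. One natural case remains open. In an asymmetric oligopoly with high demand, Property~\ref{prop:sort} shows that every NE can be sorted, but we have not determined whether the equilibrium profits are unique.

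\appendix[Proof of Part 2 of Theorem~\ref{thm:multiple}]

Most sellers will hold a large stock and quote low prices. The demand that they leave unserved will reproduce the random demand of part 1. We keep the notation $f,L,D,q$ of that duopoly and call its levels \emph{small}. Fix $\epsilon$ small enough that, in addition,
\begin{equation}\label{eq:slack}
\frac{f(j)}{f(24)}>\frac{L_{ij}}{f(i)}\qquad\text{for all small }i,j.
\end{equation}
This is possible because at $\epsilon=0$ it reads $\varphi(j)/\varphi(24)>\varphi(j)$.

\emph{The market.} Put $\nu=n-2$ and $N=200\nu^2$. Let $R$ equal $r$ with probability $\zeta\pi_r$ for $1\leq r\leq24$, and equal $0$ otherwise. Let $\Sigma$ be a sum of $\nu$ independent copies of $R$. The quantity $\Prob(\Sigma\geq r)/(\nu\zeta)$ is a polynomial in $(\zeta,\pi)$ that equals $\sum_{r'\geq r}\pi_{r'}$ at $\zeta=0$. By the implicit function theorem, for all small $\zeta,\lambda>0$ we can choose $\pi_r>0$ such that
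\[
\frac{\Prob(\Sigma\geq r)}{\nu\zeta}+\lambda=\Prob(D\geq r),\qquad 1\leq r\leq24,
\]
with $\pi_r\to\Prob(D=r)$ as $\zeta,\lambda\to0$. Let $\tilde f(s)=\E\min\{s,\Sigma\}/(\nu\zeta)$. Then $\tilde f(s)=f(s)-\lambda s$ for $s\leq24$, and $\tilde f(\infty)=\sum_r r\pi_r\to f(24)$.

The demand is $\nu N$. With probability $1-\eta$ a seller is \emph{large} and has $N-R$ units. With probability $\eta$ her stock has the distribution $q$. Let $C$ be the number of large sellers among $n-1$ rivals, and set
\[
\lambda=\frac{\Prob(C<\nu)}{\nu\zeta\,\Prob(C=\nu)} .
\]
For fixed $\zeta$ this tends to $0$ with $\eta$. We take $\zeta$ small, and then $\eta$ small.

The path has two stages. First it places the large levels $N,N-1,\dots,N-24$ in this order. Then it follows path A or path B, scaled by $\eta$. The price moves so that the profit of each level being placed stays constant, and it ends at $v$. Let $x_0$ be the price between the stages. We verify \eqref{eq:path}.

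\emph{Second stage.} If $C<\nu$, the large rivals leave at least $N$ units of demand, so a small seller sells everything. If $C=\nu+1$, they leave nothing. If $C=\nu$, they leave $\Sigma$, and exactly one rival is not large. Let $G$ be the current point of the duopoly path. Up to the common factor $\nu\zeta\Prob(C=\nu)$, a small level $i$ sells
\[
\lambda i+\tilde f(i)-\sum_jL_{ij}G_j=f(i)-\sum_jL_{ij}G_j,
\]
exactly as in the duopoly. So the prices in this stage are those of part 1, and the small levels satisfy \eqref{eq:path} there.

Up to the same factor, a large level $K$ sells at most $\lambda K+\tilde f(\infty)-\sum_j\tilde f(j)G_j$, with equality at $G=0$. By \eqref{eq:slack}, for small $\zeta$ and $\eta$,
\[
\frac{\tilde f(j)}{\lambda K+\tilde f(\infty)}\geq\frac{L_{ij}}{f(i)} .
\]
Thus the sales of $K$ fall proportionally at least as fast as those of the first small level on the path, for which $x_0$ is optimal. So no large level earns more in this stage than at $x_0$.

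\emph{First stage.} Let $\Gamma$ be the total probability placed so far, and let $P_r$ be the part of it belonging to level $N-r$. Every level $w$, large or small, sells
\[
B_w=(n-1)(1-\Gamma)\big[A(\Gamma)w+\mu_w\big],
\]
where
\[
A(\Gamma)=\frac{\Prob(\mathrm{Bin}(n-1,\Gamma)<\nu)}{(n-1)(1-\Gamma)},\qquad
\mu_w=\sum_{r_1,\dots,r_\nu}\min\{w,r_1+\dots+r_\nu\}P_{r_1}\cdots P_{r_\nu}.
\]
For all large $w$, $\mu_w$ has the same value $\mu$. Let $K$ be the level being placed. Its sales strictly decrease with $\Gamma$, since the $\nu$th cheaper rival cuts them from $K$ to at most $24\nu$. So the price strictly increases. While $K$ is being placed, the profit of $w$ is proportional to $B_w/B_K$.

While $K=N$, every $\mu_w$ is zero and these ratios are constant. Afterwards $\Gamma$ is close to $1$. The function $A$ is a polynomial with $A'(1)=-\nu/2$, so $A'\leq-1/4$ there. The derivative of $B_w/B_K$ with respect to $\Gamma$ has the sign of
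\begin{equation}\label{eq:sign}
A\,(K\mu_w'-w\mu')+|A'|\,(K\mu_w-w\mu)+\mu\mu_w'-\mu_w\mu' .
\end{equation}
For large $w$ this equals $(K-w)(A\mu'+|A'|\mu)$. So the profit of $w$ is nondecreasing before its own interval and nonincreasing after it. Together with the second stage, this gives \eqref{eq:path} for the large levels.

For small $w$ we have $\min\{w,s\}\geq ws/(24\nu)$ for $0\leq s\leq24\nu$. Hence $w\mu\leq24\nu\mu_w$ and $w\mu'\leq24\nu\mu_w'$. Also $\mu'\leq24\nu^2$. So \eqref{eq:sign} is at least
\[
\mu_w\Big(\frac{K-24\nu}4-24\nu^2\Big)\geq0 ,
\]
and $w$ earns no more in the first stage than at $x_0$. This gives \eqref{eq:path} for the small levels. Both paths therefore define symmetric NE.

\emph{Profits.} The small levels earn a fixed multiple of their duopoly profits $u_i$. These are at least as large on path B as on path A, and three of them are strictly larger. The profits of the large levels are proportional to $x_0=\min_iu_i/f(i)$, which is also at least as large on path B. So the expected profit is strictly larger on path B. \hfill$\square$

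\begin{thebibliography}{99}
\bibitem{LS} M.~H. Lotfi and S.~Sarkar, ``Uncertain price competition in a duopoly with heterogeneous availability,'' arXiv:1403.7681, 2014. Section and theorem numbers refer to the arXiv version.
\bibitem{JR} M.~Janssen and E.~Rasmusen, ``Bertrand competition under uncertainty,'' \emph{Journal of Industrial Economics}, vol.~50, pp.~11--21, 2002.
\bibitem{KS} G.~S. Kasbekar and S.~Sarkar, ``Spectrum pricing games with arbitrary bandwidth availability probabilities,'' in \emph{Proc. IEEE ISIT}, 2011.
\bibitem{FL} N.~Fabra and G.~Llobet, ``Auctions with privately known capacities: Understanding competition among renewables,'' \emph{Economic Journal}, vol.~133, pp.~1106--1146, 2023.
\bibitem{SVV} R.~Somogyi, W.~Vergote, and G.~Virag, ``Price competition with capacity uncertainty -- feasting on leftovers,'' \emph{Games and Economic Behavior}, 2023.
\bibitem{AL} E.~Amann and W.~Leininger, ``Asymmetric all-pay auctions with incomplete information: The two-player case,'' \emph{Games and Economic Behavior}, vol.~14, pp.~1--18, 1996.
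\bibitem{Siegel} R.~Siegel, ``Asymmetric all-pay auctions with interdependent valuations,'' \emph{Journal of Economic Theory}, vol.~153, pp.~684--702, 2014.
\bibitem{RT} L.~Rentschler and T.~L. Turocy, ``Two-bidder all-pay auctions with interdependent valuations, including the highly competitive case,'' \emph{Journal of Economic Theory}, vol.~163, pp.~435--466, 2016.
\bibitem{HS} M.~Hajiaghayi and S.~Shin, ``Settling the time and structural complexity of Bertrand networks,'' arXiv:2611.22216, 2026.
\end{thebibliography}
\end{document}
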